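\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CP}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\sExt}{{\mathcal E}\!{\it xt}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}

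\title{Hyperelliptic curves and the non-Archimedean Hodge-$\D$-conjecture
for Abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sreekantan's theorem that the boundary map from
$CH^2(A,1)$ to the Picard group of the special fibre is rationally surjective,
with cokernel a finite $p$-group, for an Abelian surface $A$ with good reduction
over a $p$-adic field, $p$ odd. The higher Chow cycles come from a hyperelliptic
curve, obtained by gluing two copies of the theta divisor of the special fibre and
lifting. The proof also covers supersingular reduction, and $A$ need be neither
simple nor principally polarized.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of the non-Archimedean
Hodge-$\D$-conjecture for Abelian surfaces with good reduction at an odd prime.
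In the degree that concerns us, the conjecture of \cite{sree} reads as follows.

\begin{conj}
Let $K$ be a $p$-adic completion of a number field, and let $X$ be a variety over
$K$ which comes from that number field. Suppose $X$ has a smooth projective model
$\XX$ over $\OO_K$, with special fibre $\XX_p$. Then the boundary map
$$\partial: CH^2(X,1)\otimes\Q\longrightarrow CH^1(\XX_p)\otimes\Q$$
is onto, and $\Sigma_X=\Ker\{CH^2(\XX)\to CH^2(X)\}$ is finite.
\end{conj}

The main earlier results for surfaces are these.
\begin{itemize}
\item Mildenhall \cite{mild} and Flach \cite{flac} treated the square of an
elliptic curve over $\Q$.
\item Spiess \cite{spie} treated products of two elliptic curves over a $p$-adic
field.
\item Sreekantan \cite{sree} treated simple principally polarized Abelian surfaces
over a $p$-adic field, for odd $p$ and non-supersingular reduction.
\item Asakura and Saito \cite{assa} showed that surjectivity can fail for surfaces
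which are not defined over a number field.
\end{itemize}
The Archimedean counterpart, for general $K3$ and Abelian surfaces, is due to Chen
and Lewis \cite{chle}. Our result contains the main theorem of \cite{sree}.

\begin{thm}\label{main}
Let $K$ be a finite extension of $\Q_p$ with $p\neq2$. Let $A$ be an Abelian
surface over $K$ with good reduction, $\A$ its N\'eron model and $\A_p$ the special
fibre. Then
\begin{itemize}
\item the map $\partial:CH^2(A,1)\otimes\Q\to CH^1(\A_p)\otimes\Q$ is surjective;
\item $\Sigma_A=\Ker\{CH^2(\A)\to CH^2(A)\}$ is a finite $p$-group.
\end{itemize}
\end{thm}

The proof runs as follows. Let $\Theta$ be a theta divisor on $\A_p$. A class $D$
orthogonal to $\Theta$ corresponds to an endomorphism $\delta$ of $\A_p$, and we may
assume that $\delta$ is divisible by $p$. Glue two copies of $\Theta$ at a point, and
map them to $\A_p$ by $1+\delta$ and $1-\delta$ (Section \ref{surfaces}). The
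resulting map is unramified and its class is a multiple of $\Theta$. For these two
reasons it lifts to $\A$, together with the hyperelliptic involution
(Section \ref{lifting}). On the lifted curve there is a function whose divisor
consists of a multiple of one of the two copies and of sections lying over
$2$-torsion points. It gives a higher Chow cycle whose boundary is a non-zero multiple
of $D$ modulo $\Theta$ (Sections \ref{chow} and \ref{element}). The theorem is
deduced in Section \ref{final}.

The plan of deforming a sum of two curves, and then using a function which separates
them, is that of \cite{sree}. There the curves are rational curves on the Kummer
surface. They are supplied by Birkenhake and Wilhelm \cite{biwi} and deformed by
the method of Bogomolov, Hassett and Tschinkel \cite{BHT}, after which one has to
follow their singularities into the generic fibre. The later variants
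\cite{sree22,sree24} work with rational curves in the plane and their enumerative
geometry. We need none of these results, and we do not have to treat products
of elliptic curves by a separate construction. Because our map is unramified by
design, its deformations are described by one local equation on each branch. This
is also why supersingular reduction causes no trouble.

Several other ideas are borrowed. Functions with divisor supported on two Weierstrass
points are used in this way by Collino \cite{coll} and Spiess \cite{spie}. Moving a
genus two curve by endomorphisms is how Bogomolov and Tschinkel \cite{BT} produce
rational curves on Kummer surfaces. Theorem \ref{lift} is an instance of
semiregularity \cite{bloch}. For immersed curves over the complex numbers the
corresponding result, without the involution, is due to Nishinou \cite{nish1,nish2};
we give an algebraic proof in mixed characteristic. That finiteness of $\Sigma_A$
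forces it to be a $p$-group goes back to \cite[Section 4]{spie}, and we include a
proof.

\section{Notation}
\begin{itemize}
\item $R$, $\pi$, $k$, $v$ -- the ring of integers of $K$, a uniformizer, the residue
field and the valuation. Throughout, $p$ is odd.
\item $i:\A_p\to\A$ -- the inclusion of the special fibre.
\item $\hat\A$ -- the dual Abelian scheme.
\item $NS(\A_p)=\Pic(\A_p)/\hat\A(k)$ -- the N\'eron--Severi group, which is free of
finite rank. Equality in it is written $\equiv$.
\item $\phi_D:\A_p\to\hat\A_p$ -- the homomorphism attached to a class $D$.
\item $M^\sigma$ -- the invariants of an involution $\sigma$ on $M$. On $R$-modules
this functor is exact, as $2\in R^*$.
\end{itemize}

\section{Abelian surfaces}\label{surfaces}

\subsection{First reductions}\label{reductions}

The localization sequence
$$CH^2(A,1)\stackrel{\partial}{\longrightarrow}CH^1(\A_p)
\stackrel{i_*}{\longrightarrow}CH^2(\A)\longrightarrow CH^2(A)$$
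identifies $\Sigma_A$ with the image of $i_*$ and with the cokernel of $\partial$.

\begin{lem}\label{easy}
The map $i_*$ kills the restriction of every line bundle on $\A$, and it factors
through $NS(\A_p)$. In particular $\Sigma_A$ is finitely generated, so it is finite
if and only if $\partial\otimes\Q$ is onto.
\end{lem}

\begin{proof}
The divisor $\A_p$ is principal, and any other prime divisor $W$ of $\A$ restricts to
$\dv_W(\pi)$, which is zero in $CH^2(\A)$. For the second claim,
$\hat\A(R)\to\hat\A(k)$ is onto because $\hat\A$ is smooth.
\end{proof}

To prove that $\Sigma_A$ is finite we may replace $K$ by a finite extension and $A$
by an isogenous surface. Indeed, either change gives a finite surjective map
$g:\A'\to\A$, inducing $g_p$ on special fibres, and
$g_*i'_*g_p^*D=\deg(g_p)\,i_*D$.

Over $\bar K$ every Abelian variety is isogenous to a principally polarized one
\cite[\S23]{mumf}. By Weil's theorem \cite{weil}, a principally polarized Abelian
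surface over $\bar k$ is either the Jacobian of a smooth curve of genus two or a
product of elliptic curves with the product polarization. So until
Section \ref{final} we assume the following.
\begin{itemize}
\item There is a line bundle $\LL$ on $\A$ giving a principal polarization, and the
$2$-torsion points of $\A_p$ are rational.
\item $\LL|_{\A_p}\equiv\Theta$, where $\Theta$ is either a smooth genus two curve
embedded in its Jacobian $\A_p$ by means of a Weierstrass point, or the curve
$(E\times0)\cup(0\times E')$ in $\A_p=E\times E'$.
\end{itemize}
In both cases each component of $\Theta$ is smooth and stable under $-1$, with
quotient $\CP^1$ and with at least four fixed points.

\subsection{The N\'eron--Severi group}

Fix a class $D\in p\,NS(\A_p)$ with $D\cdot\Theta=0$. Such classes, together with
$\Theta$, span $NS(\A_p)\otimes\Q$. Put
$$\delta=\phi_\Theta^{-1}\phi_D\in p\End(\A_p),\qquad \Delta=-D^2/2 .$$
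By the Hodge index theorem $\Delta\geq0$. The differential of $\delta$ is zero, so
$1+\delta$ and $1-\delta$ are \'etale and induce the identity on the tangent space at
the origin.

\begin{lem}\label{class}
$(1\pm\delta)_*\Theta\equiv(1+\Delta)\Theta\mp2D$.
\end{lem}

\begin{proof}
We use the standard facts in \cite[\S\S16, 19--21]{mumf}. By Riemann--Roch,
$$\deg(n\pm\delta)=\chi(n\Theta\pm D)^2=(n^2-\Delta)^2 .$$
So $\delta$ has characteristic polynomial $(T^2-\Delta)^2$, and $\delta^2-\Delta$ has
square zero. It is also fixed by the Rosati involution $\dagger$, which is positive.
Hence $\delta^2=\Delta$.

For an endomorphism $\alpha$ one has
$\phi_\Theta^{-1}\phi_{\alpha^*\Theta}=\alpha^\dagger\alpha$. Therefore
$(1\mp\delta)^*\Theta\equiv(1+\Delta)\Theta\mp2D$. Now set $m=1-\Delta\neq0$. Then
$(1+\delta)(1-\delta)=m$ and $\deg(1\pm\delta)=m^2$, so
$$m^2(1\pm\delta)_*\Theta\equiv(1\pm\delta)_*[m]^*\Theta
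=(1\pm\delta)_*(1\pm\delta)^*(1\mp\delta)^*\Theta
\equiv m^2(1\mp\delta)^*\Theta.\qedhere$$
\end{proof}

\subsection{A hyperelliptic curve on the special fibre}\label{curve}

Choose smooth points $a_1,a_2$ of $\Theta$ which are $2$-torsion and at which $\Theta$
has different tangent directions. If $\Theta$ is smooth, any two distinct Weierstrass
points will do, since the Gauss map of $\Theta$ is its canonical double cover of
$\CP^1$. Otherwise take a point of order two on each of $E$ and $E'$.

The translates $C_j=\Theta-a_j$ are stable under $-1$ and are transverse at the
origin. Let $C=C_1\cup C_2$ be the abstract curve obtained from their disjoint union
by gluing the two origins to a node $o$. Let $\sigma$ be the involution of $C$ induced
by $-1$, and define
$$f:C\longrightarrow\A_p,\qquad f|_{C_1}=1+\delta,\quad f|_{C_2}=1-\delta .$$

\begin{lem}\label{props}
\begin{enumerate}
\item The map $f$ is finite and unramified, and $f\sigma=-f$.
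\item $f_*C_2\equiv(1+\Delta)\Theta+2D$ and $f_*C\equiv2(1+\Delta)\Theta$.
\item $H^0(C,\OO_C)=k$ and $H^1(C,\OO_C)^\sigma=0$.
\end{enumerate}
\end{lem}

\begin{proof}
On each $C_j$ the map $f$ is a closed immersion followed by an \'etale isogeny. At $o$
it sends the two branches to independent tangent directions, because $1\pm\delta$ act
trivially on the tangent space. This gives (1), and (2) is Lemma \ref{class}. Finally,
$C$ is a tree of smooth curves $\Gamma$ with $\Gamma/\sigma\simeq\CP^1$. So
$H^0(\OO_C)=k$ and
$H^1(\OO_C)^\sigma=\bigoplus_\Gamma H^1(\Gamma/\sigma,\OO)=0$.
\end{proof}

\section{Lifting curves on Abelian surfaces}\label{lifting}

\begin{thm}\label{lift}
Let $C$ be a reduced projective curve over $k$ with $H^0(\OO_C)=k$, and let $\sigma$
be an involution of $C$. Let $f:C\to\A_p$ be finite and unramified, with $f\sigma=-f$.
Suppose that $f_*C$ is ample and that $f_*C\equiv\M|_{\A_p}$ for a line bundle $\M$ on
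$\A$. Then $(C,\sigma,f)$ is the special fibre of a flat $R$-scheme $\CC$ with an
involution $\sigma$ and a finite map $F:\CC\to\A$ such that $F\sigma=-F$.
\end{thm}

\begin{proof}
Write $X=\A_p$ and $X_n=\A\otimes R/\pi^{n+1}$. Suppose we have a lift
$f_n:C^{(n)}\to X_n$, flat over $R/\pi^{n+1}$, together with its involution. We will
extend it to $X_{n+1}$, by comparing it with its image divisor.

\emph{Local description.} \'Etale locally on $X$, a finite unramified map is a disjoint
union of closed immersions \cite[Tag 04HJ]{stacks}. So locally $C$ is a disjoint union
of Cartier divisors $h_j=0$. By Nakayama's lemma and flatness, a flat lift of $f$ is
locally a disjoint union of divisors $\tilde h_j=0$, with $\tilde h_j$ lifting $h_j$.
Conversely, any choice of the $\tilde h_j$ gives a flat lift. In particular lifts have
no automorphisms, so they glue. Extensions of $f_n$ to $X_{n+1}$ exist locally, and any
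two differ by $\tilde h_j\mapsto\tilde h_j+\pi^{n+1}u_j$, with $u_j$ well defined
modulo $h_j$. Recording this difference as $(u_j/h_j)_j$, we see that the extensions
form an \'etale torsor $\TT$ under the coherent sheaf
$$\NN=\sExt^1(f_*\OO_C,\OO_X),\qquad\text{locally }\ \bigoplus_j h_j^{-1}\OO_X/\OO_X .$$

The products $\prod_j\tilde h_j$ attach to each lift of $f$ a lift of the divisor
$Z=f_*C$, which has local equation $h=\prod_jh_j$. Let $Z_n\subset X_n$ be the divisor
attached to $f_n$. In the same way as before, its extensions to $X_{n+1}$ form a torsor
$\TT'$ under $\NN'=\sExt^1(\OO_Z,\OO_X)$, which is locally $h^{-1}\OO_X/\OO_X$. The
identity
$$\prod_j(\tilde h_j+\pi^{n+1}u_j)=\prod_j\tilde h_j+\pi^{n+1}h\sum_j u_j/h_j$$
shows that the map $\TT\to\TT'$ is equivariant for the sum map $s:\NN\to\NN'$. Note that
$s$ is the map induced by $\OO_Z\to f_*\OO_C$. Thus
$H^1(s):H^1(X,\NN)\to H^1(X,\NN')$ sends $[\TT]$ to $[\TT']$.

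\emph{The divisor extends.} The line bundle $\OO(Z_n)\otimes\M^{-1}$ is a point of
$\hat\A(R/\pi^{n+1})$. Since $\hat\A$ is smooth, $\OO(Z_n)$ extends to $X_{n+1}$. The
section defining $Z_n$ then extends too, because $H^1(X,\OO(Z))=0$ for an ample divisor
on an Abelian variety \cite[\S16]{mumf}. Hence $[\TT']=0$.

\emph{The map extends.} For $\FF=\OO_Z$ and for $\FF=f_*\OO_C$, the sheaves
$\sExt^q(\FF,\OO_X)$ vanish unless $q=1$. As $\omega_X$ is trivial, Serre duality gives
functorial isomorphisms
$$H^1(X,\sExt^1(\FF,\OO_X))\simeq\Ext^2(\FF,\OO_X)\simeq H^0(X,\FF)^\vee .$$
So $H^1(s)$ is dual to $H^0(\OO_Z)\to H^0(\OO_C)=k$, which is onto. Therefore $H^1(s)$
is injective and $[\TT]=0$.

\emph{The involution extends.} The extensions of $f_n$ now form a non-empty affine space
over $k$, on which the pair $(\sigma,-1)$ acts by an affine involution. The midpoint of
an orbit is a fixed point. It is an extension $f_{n+1}$ for which $\sigma$ lifts with
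$f_{n+1}\sigma=-f_{n+1}$. The lift of $\sigma$ has square one, as lifts of $f$ have no
automorphisms.

By Grothendieck's existence theorem \cite[5.1.4]{EGA}, the compatible system of coherent
algebras $f_{n*}\OO_{C^{(n)}}$, with its involution, comes from a finite $\A$-scheme
$\CC$ with an involution. It is flat over $R$ because it is proper and flat modulo every
power of $\pi$.
\end{proof}

\section{Elements of the higher Chow group}\label{chow}

Elements of $CH^2(A,1)$ are represented by sums $\sum(W_j,g_j)$, where $g_j$ is a
non-zero rational function on a curve $W_j\subset A$ and $\sum\dv(g_j)=0$. The boundary
of such an element is the sum of the divisors of the $g_j$ on the closures of the $W_j$
in $\A$.

Let $\CC$ be a flat curve over $R$ and $G:\CC\to\A$ a finite map. By a \emph{function}
$g$ on $\CC$ we mean a non-zero rational function on each irreducible component, and
$\dv(g)$ is the sum of their divisors. Take the norm of $g$ from each component to its
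image under $G$. Norms are compatible with the push-forward of divisors
\cite[1.4, 20.1]{fult}. So if the cycle $G_*\dv(g)$ is supported on $\A_p$, the norms
define an element
\begin{equation}\label{push}
\Xi\in CH^2(A,1)\qquad\text{with}\qquad\partial\,\Xi=G_*\dv(g).
\end{equation}

\section{An element with prescribed boundary}\label{element}

Return to the curve $C$ of Section \ref{curve}. By Lemma \ref{props} it satisfies the
hypotheses of Theorem \ref{lift}, with $\M=\LL^{2(1+\Delta)}$. Let $(\CC,\sigma,F)$ be
the resulting lift. Since $H^0(\OO_C)=k$, we have $H^0(\OO_\CC)=R$. Since $C$ is reduced,
the local ring of $\CC$ at each generic point of $C$ is a discrete valuation ring with
uniformizer $\pi$.

Let $\Gamma_j$ be the irreducible component of $C_j$ through $o$. It carries at least
four fixed points of $\sigma$ and at most two nodes of $C$. So we can choose a fixed
point $P_j\in\Gamma_j(k)$ at which $C$ is smooth. The completed local ring of $\CC$ at
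$P_j$ is $R[[z]]$, and $\sigma$ acts by $-1$ on the tangent line of $C$. Replacing $z$ by
$(z-\sigma z)/2$, we may assume $\sigma z=-z$. Then $z=0$ defines a section $\PP_j$ of
$\CC$ fixed by $\sigma$.

\begin{lem}\label{function}
There is a function $g$ on $\CC$ with
$$\dv(g)=e\,C_2+r(\PP_2-\PP_1)$$
for some integers $e>0$ and $r$.
\end{lem}

\begin{proof}
As $\Gamma_1/\sigma\simeq\CP^1$, there is a $\sigma$-invariant function on $\Gamma_1$
with divisor $2o-2P_1$. Since $C$ is a tree, it extends by constants to the other
components. We get $x_0\in H^0(C,\OO(2P_1))^\sigma$, which is zero on $C_2$ and is not
identically zero on any component of $C_1$.

The group $H^1(C,\OO(2P_1))^\sigma$ is a quotient of $H^1(C,\OO_C)^\sigma=0$. By
Nakayama's lemma $H^1(\CC,\OO(2\PP_1))^\sigma=0$, so $x_0$ lifts to
$x\in H^0(\CC,\OO(2\PP_1))^\sigma$. Subtracting an element of $\pi R$, we may assume that
$x$ vanishes on $\PP_2$. At $P_2$ it is a power series in $z^2$, so it vanishes doubly.
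Doing the same with the indices exchanged, we obtain
$$x\in H^0(\CC,\OO(2\PP_1-2\PP_2)),\qquad y\in H^0(\CC,\OO(2\PP_2-2\PP_1)).$$
At the generic points of $C_1$, $x$ is a unit and $y$ is not. At those of $C_2$, $y$ is a
unit and $x$ is not. The product $xy$ is regular on $\CC$, so
$$xy=t\qquad\text{for some } t\in\pi R .$$

If $t\neq0$, then $x$ generates $\OO(2\PP_1-2\PP_2)$ on the generic fibre, and
$\dv(x)=v(t)\,C_2+2\PP_2-2\PP_1$. Take $g=x$.

If $t=0$, then $x$ is identically zero near the generic points of $C_2$. Let $g$ be $\pi$
on the components of $\CC$ where $x$ is identically zero, and $1$ on the others. Then
$\dv(g)=C_2$.
\end{proof}

\begin{thm}\label{cycle}
There are an element $\Xi_D\in CH^2(A,1)$ and an integer $e>0$ such that
$$\partial\,\Xi_D\equiv4e\big((1+\Delta)\Theta+2D\big).$$
\end{thm}

\begin{proof}
Let $G=[2]\circ F$. The sections $F(\PP_j)$ are fixed by $-1$, so $G$ maps both $\PP_1$
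and $\PP_2$ isomorphically onto the zero section. For the function $g$ of
Lemma \ref{function} we therefore have $G_*\dv(g)=e\,[2]_*f_*C_2$. Now apply
\eqref{push} and Lemma \ref{props}(2), noting that $[2]_*$ is multiplication by $4$ on
$NS(\A_p)$.
\end{proof}

\section{The Hodge-$\D$-conjecture for Abelian surfaces}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Finiteness and surjectivity.} We may make the assumptions of
Section \ref{reductions}. By Lemma \ref{easy}, $i_*$ factors through $NS(\A_p)$ and kills
$\Theta$. By Theorem \ref{cycle} it then kills a non-zero multiple of each
$D\in p\,NS(\A_p)$ orthogonal to $\Theta$. These classes and $\Theta$ span
$NS(\A_p)\otimes\Q$. So $\Sigma_A$ is finite, and $\partial\otimes\Q$ is onto.

\emph{The order of $\Sigma_A$.} Return to the original $A$ and $K$, and fix a prime
$\ell\neq p$. We use two standard facts about the \'etale cycle class map
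$c:CH^2(A,1)\to H^3(A,\ZZ_\ell(2))$.
\begin{itemize}
\item It induces injections $CH^2(A,1)/\ell^n\to H^3(A,\mu_{\ell^n}^{\otimes2})$. This
is a consequence of the Merkurjev--Suslin theorem, valid for any smooth variety
\cite[\S4]{susl}.
\item It is compatible with localization (see \cite[Theorem 1.2]{geis}). That is, with
a suitable choice of sign, $\res\circ\,c=c_1\circ\partial$, where $\res$ is the residue
map in the Gysin sequence
$$H^3(\A,\ZZ_\ell(2))\longrightarrow H^3(A,\ZZ_\ell(2))
\stackrel{\res}{\longrightarrow}H^2(\A_p,\ZZ_\ell(1)).$$
\end{itemize}
By proper base change, $\A$ and $\A_p$ have the same cohomology. So $\res$ is onto: extend
a class to $\A$ and take its cup product with the Kummer class of $\pi$. Also the kernel
of $\res$ is finite. Indeed $H^3(\A_p,\ZZ_\ell(2))$ is finite, since by Weil's bounds
Frobenius does not have the eigenvalue $1$ on $H^j(\A_p\otimes\bar k,\Q_\ell(2))$ for
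$j=2,3$.

Let $L\in\Pic(\A_p)$, and choose $w$ with $\res(w)=c_1(L)$. As $\Sigma_A$ and $\Ker(\res)$
are finite, there are $N>0$ and $\xi\in CH^2(A,1)$ with
$$\partial\xi=NL,\qquad c(\xi)=Nw .$$
Write $N=\ell^nN'$ with $N'$ prime to $\ell$. The first fact gives $\xi=\ell^n\xi'$ for
some $\xi'$. Then $\partial\xi'-N'L$ is torsion, so it vanishes in $NS(\A_p)$, and
Lemma \ref{easy} gives $N'i_*L=0$. Hence $\Sigma_A$ has no $\ell$-torsion.
\end{proof}

\begin{rem}
We use $p\neq2$ to average over $\sigma$ and to find enough $2$-torsion points on
$\Theta$. As in \cite{sree}, the case $p=2$ is not treated.
\end{rem}

\section{An application}

Recall that $CH^2_{ind}(A,1)$ is the quotient of $CH^2(A,1)$ by the decomposable elements.
These are generated by the norms of pairs $(W,a)$, where $W$ is a curve on $A_{K'}$ and
$a\in K'^*$, for finite extensions $K'/K$. Write $\rho$ for the rank of the N\'eron--Severi
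group over the given field.

\begin{cor}
Under the hypotheses of Theorem \ref{main},
$$\dim_\Q CH^2_{ind}(A,1)\otimes\Q\ \geq\ \rho(\A_p)-\rho(A).$$
\end{cor}

\begin{proof}
The boundary of the norm of $(W,a)$ is a rational multiple of the specialization of the
norm of $W$. So $\partial$ induces a map from $CH^2_{ind}(A,1)\otimes\Q$ to
$(NS(\A_p)/NS(A))\otimes\Q$, and it is onto by Theorem \ref{main}.
\end{proof}

\end{document}
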